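# Lattice-gas model for body-centered-cubic alkali-metal fullerides: exact ground states and a new A₄C₆₀ structure

Claude

*Autonomous unpublished manuscript*

*The screened Coulomb lattice gas of Szabó and Udvardi is studied without a sublattice ansatz. For shell radii R/a ≥ 0.385, which include the value estimated for C₆₀, its energy is bounded below by that of a nearest-neighbor Ising model, with equality for two-sublattice states. This determines all ground states at every chemical potential. It also proves that the two-sublattice solution is the absolute mean-field minimum at every temperature. For smaller radii the published diagrams must be corrected. A layered superstructure lies 0.103 e²/(εa) per molecule below the proposed A₄C₆₀ state, which is therefore never a ground state. For 0.3347 ≤ R/a ≤ 0.3497 an intermediate phase is stable, although no uniformly charged A₅C₆₀ structure is.*

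## I. INTRODUCTION

Szabó and Udvardi [1] (henceforth SU) described body-centered-cubic (BCC) A$_x$C$_{60}$ by a lattice gas, following their work on the face-centered structure [2] and earlier electrostatic calculations [3,4]. Each alkali ion occupies a tetrahedral site and gives a quarter of an electron to each adjacent molecule. The molecules are charged shells of radius $R$ on a lattice of constant $a$.

SU compared the $2^{12}$ states that have the period of the cubic cell. For $R/a=0.385$ ($R=4.45$ Å) they found only the empty, A15 ($x=3$) and full states. Their states $x=1,5$ become stable below $R/a=0.3411$, and $x=2,4$ below $0.3342$. They concluded that a stable A₄C₆₀ is always accompanied by A₅C₆₀, a phase not found in experiments.

Such an enumeration cannot exclude larger periods. Other Madelung lattices have been searched numerically [5,6], and the optimal distribution of continuous charges is known for certain Bravais lattices [7]. These results do not cover the present non-Bravais lattice with its screening charges.

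Here we remove the restriction on the period. At the larger radius we prove that the SU diagram is exact among all configurations. At the smaller radii we show that it is not, and that a new structure reverses the order in which $x=4$ and $x=5$ appear.

The proof combines Onsager's smearing of charges [8], the Luttinger–Tisza relaxation to real variables [9], and a decomposition into clusters with a common minimum [10]. The smearing is chosen to nearly suppress the Bragg peaks, in the spirit of Ref. [11]. The additional step is an estimate of the remainder that keeps the bound exact for the empty, A15 and full states simultaneously.

## II. THE MODEL

Lengths are measured in units of $a$ and energies in units of $e^2/(\varepsilon a)$. We put $u=a/R$. Integer triples denote positions in units of $a/4$, and a distance $r$ is labeled by $n=16r^2$.

The 24 sites around the molecule at the origin are the permutations of $(0,\pm1,\pm2)$. They form a truncated octahedron, or *cage*, with six squares and eight hexagons. Each site belongs to four cages and has four first neighbors. The first-neighbor bonds $\langle ij\rangle$ are all equivalent and form a bipartite net. We set $\tau_j=\pm1$ on its two sublattices. Filling one of them gives the A15 structure.

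For real site variables $s_j$, let $q_m=\frac14\sum_{j\in m}s_j$, where the sum runs over the cage of molecule $m$. Define

$$
Q(s)=\sum_{i\ne j}\frac{s_is_j}{r_{ij}}-2\sum_{j,m}\frac{s_jq_m}{r_{jm}}+\sum_{m\ne m'}\frac{q_mq_{m'}}{r_{mm'}}+u\sum_m q_m^2 . \tag{1}
$$

The SU Hamiltonian is $H=\frac12Q(\eta)$ with $\eta_j=0,1$. The diagonal element of $Q$ is twice the site energy $\epsilon_0=-1.37518+u/8$.

We work in a periodic box of arbitrary integer edges containing $N$ sites. A screened ion has no charge and no dipole moment, so the sum over images converges absolutely. By symmetry, $s=1$ and $s=\tau$ are eigenvectors of $Q$, with eigenvalues $\lambda_0$ and $\lambda_1$. Particle-hole symmetry maps $x$ to $6-x$.

A state is *uniformly charged* if $q_m=x$ for all $m$. Add opposite uniform backgrounds to the ions and to the molecules. The zero-mean potential of the host lattice has the same value, $-0.70780$, at every tetrahedral site. The energy per molecule of a uniformly charged state is therefore

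$$
E=\kappa x^2+x\,e_J,\qquad \kappa=\frac u2-1.81962+0.70780=\frac u2-1.11182 . \tag{2}
$$

Here $e_J$ is the energy per ion of the ions alone in their background, and $-1.81962$ is its value for the BCC lattice. Ewald's formula reads

$$
e_J=\frac12\sum_n z_n\,g(r_n)-g_0-g_1x+\frac x\pi\sum_{\mathbf h\ne0}|S(\mathbf h)|^2\frac{f(h)}{h^2}. \tag{3}
$$

The $z_n$ are mean coordination numbers, $2\pi\mathbf h$ runs over the reciprocal lattice, and $S(\mathbf h)$ is the average of $e^{2\pi i\mathbf h\cdot\mathbf r}$ over the ions. For Table I we take $g=\mathrm{erfc}(2r)/r$, $g_0=2/\sqrt\pi$, $g_1=\pi/4$ and $f=e^{-\pi^2h^2/4}$.

The table contains the SU states and a new $x=2$ state, called L, with

$$
\begin{aligned}
&\text{basis:}&&\pm(2,1,0),\ \pm(-1,2,0),\\
&\text{translations:}&&(4,4,0),\ (4,-4,0),\ (2,2,2).
\end{aligned}\tag{4}
$$

Its ions form deformed snub-square layers. Each cage contains four ions in its equatorial plane and two on each polar square, so L is uniformly charged. Its structure factor is

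$$
S=\tfrac12\left[\cos\tfrac\pi2(2h_1+h_2)+\cos\tfrac\pi2(2h_2-h_1)\right].
$$

The sums of $|S|^2$ over the shells $h^2=2,\frac52,\frac72,4$ are $2,2,4,2$. Beyond the table, its coordination numbers are $2,4,12,4,4$ at $n=22,24,26,30,32$.

**TABLE I.** Terms of Eq. (3). The real-space sums extend to $n=54$, and the omitted terms are below $10^{-5}$.

| State | $z_2,z_4,\dots,z_{20}$ | Real-space term | Reciprocal term | $e_J$ |
|---|---|---|---|---|
| SU, $x=1$ (BCC) | 0,0,0,0,0,8,0,6,0,0 | 0.08040 | 0.01376 | −1.81962 |
| SU, $x=2$ | 0,2,0,4,0,8,0,6,0,8 | 0.53112 | 0.00921 | −2.15884 |
| L, $x=2$ | 0,1,2,2,4,4,4,2,0,4 | 0.48314 | 0.00579 | −2.21024 |
| A15, $x=3$ | 0,2,8,0,0,0,16,6,0,8 | 0.95202 | 0.00460 | −2.52796 |
| Full, $x=6$ | 4,2,8,4,8,8,16,6,12,8 | 3.09023 | 0.00917 | −2.74137 |

The last two rows give

$$
\lambda_0=12\kappa+2e_J(6)=6u-18.82452,\qquad \lambda_1=4e_J(3)-2e_J(6)=-4.62911 . \tag{5}
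$$

At $R/a=0.385$ these values reproduce the two-sublattice coupling constants of SU.

## III. GROUND STATES

### A. Large radii

Our central result is the following inequality, proved in Sec. IV. *For $u\le2.6$ and every real $s$,*

$$
Q(s)\ \ge\ \lambda_1\sum_js_j^2+b\sum_{\langle ij\rangle}(s_i+s_j)^2,\qquad b=\frac{\lambda_0-\lambda_1}{8}=\frac34(u-2.36590). \tag{6}
$$

*Equality holds if and only if $s$ is constant on each of the two sublattices.*

For occupation numbers and chemical potential $\mu$, it becomes

$$
H-\mu\sum_j\eta_j\ \ge\ \sum_{\langle ij\rangle}\Big[b\,\eta_i\eta_j-\frac{\mu-\mu_-}{4}(\eta_i+\eta_j)\Big],\qquad \mu_\pm=\frac{\lambda_0}2\pm2b .
$$

Some two-sublattice state minimizes every bond on the right, and for that state equality holds. The ground states are therefore exactly as follows.

- For $0.385\le R/a<0.4227$, where $b>0$, the lattice is empty for $\mu<\mu_-$, has the A15 structure for $\mu_-<\mu<\mu_+$, and is full for $\mu>\mu_+$.
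- For $b<0$ there is a single transition from empty to full, at $\mu=\lambda_0/2$.

No further ground state appears at the transition points.

Since $Q$ increases with $u$, Eq. (6) with $b=0.1755$ also holds for all $u>2.6$. For $s=2\eta-1$ it gives, up to a constant,

$$
H-\mu\sum_j\eta_j\ \ge\ \frac18\sum_{\langle ij\rangle}\big[0.1755\,t_{ij}^2-(\mu-\lambda_0/2)\,t_{ij}\big],\qquad t_{ij}=s_i+s_j,
$$

with equality for A15. Here $t_{ij}=0,\pm2$. Hence *for every $R/a\le0.385$ the two A15 states are the only ground states when $|\mu-\lambda_0/2|<0.35$.*

### B. Small radii

By Eq. (2) and Table I, L lies below the SU state with $x=2$ by $0.1028$ per molecule, whatever the value of $R$. The same holds for their particle-hole images at $x=4$. *Thus the SU states A₂C₆₀ and A₄C₆₀ are never ground states.* For $\varepsilon=9$ the difference is about 14 meV.

The energy per ion is $\kappa x+e_J$. It is lower for L than for A15 when $\kappa>0.31772$, and so for $R/a\le0.3497$. At $\mu=\mu_-$, which is the energy per ion of A15, L then has a negative Gibbs potential. By the last inequality of Sec. III A, no configuration with $x\ge3$ has a negative one. *Hence for $R/a\le0.3497$ there are ground states with $0<x<3$, and also with $3<x<6$.* This already occurs above the SU threshold $0.3411$.

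A nonempty state cannot be a ground state if a denser state has a lower energy per ion. Indeed, it needs $\mu$ at least equal to its own energy per ion, and then the denser state is better. Comparison with L excludes the SU state $x=1$ for $\kappa<0.39062$, that is, for $R/a\ge0.3328$.

Other arrangements are excluded by the Lieb–Narnhofer bound [12], which at density $2x$ reads

$$
e_J\ge-\tfrac9{10}(8\pi x/3)^{1/3}\ge-1.82789\,x^{1/3}.
$$

For $\kappa<0.6$, the function $\kappa x-1.82789x^{1/3}$ decreases on $0<x\le1$. It therefore exceeds $2\kappa-2.21024$ throughout this range if $\kappa<0.38235$. *Thus for $R/a\ge0.3347$ no uniformly charged state with $0<x\le1$ or $5\le x<6$ is a ground state.* This covers the SU diagram for $R/a=0.337$, in which $x=5$ is shown as stable.

Among the states of Table I and their images, $x=4$ now appears first, at $R/a=0.3498$. The state $x=5$ follows only at $0.3328$.

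## IV. PROOF OF THE INEQUALITY

It suffices to treat $u=2.6$. A cage has 36 edges, along which the $t_{ij}$ sum to $12q_m$, and each bond belongs to three cages. The Cauchy–Schwarz inequality then gives $\sum_mq_m^2\le\frac34\sum t_{ij}^2$, with equality for two-sublattice functions. Since $db/du=\frac34$, Eq. (6) extends to all smaller $u$.

### A. Smearing of the charges

Replace each ion by a cloud $\rho_A$, the convolution of two unit-charge spherical shells of radii $\frac14,\frac14$. Replace each molecule by the analogous cloud $\rho_C$ with radii $\frac14,\,0.39$. Write $Q=Q_s+K$, where $K\ge0$ is twice the full Coulomb energy of the clouds.

A shell of radius $c$ has form factor $\sin(kc)/(kc)$, which is also the characteristic function of a uniform variable on $[-c,c]$. Two clouds built from radii $c_1,\dots,c_4$ therefore interact by $1/r-v(r)$. Here $r\,v(r)$ is the probability that the sum of the four variables exceeds $r$ in modulus:

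$$
v(r)=\frac{1}{192\,c_1c_2c_3c_4\,r}\sum_{e_k=\pm1}e_1e_2e_3e_4\Big(\sum_ke_kc_k-r\Big)_+^4 .
$$

Thus $Q_s$ has finite range. Its ion-ion couplings $v_n$ are listed in Table II, and each connects two sites of a common cage. The only other couplings are

$$
\begin{aligned}
&\text{ion-molecule:}&&v'_5=0.174001,\quad v'_{13}=0.003074,\\
&\text{molecule-molecule:}&&v''_{12}=0.018580,\quad v''_{16}=0.003368 .
\end{aligned}
$$

The diagonal terms of $Q_s$ are $-\frac83s_j^2$ and $(u-2.016218)q_m^2$.

**TABLE II.** Ion-ion couplings and their shares $w_n$ in one cage.

| $n$ | Partners of $(0,1,2)$ in the cage | $z_n$ | $v_n$ | $w_n$ |
|---|---|---|---|---|
| 2 | $(\pm1,0,2)$; $(0,2,1)$ | 4 | 0.651650 | $p$; $p'$ |
| 4 | $(0,-1,2)$ | 2 | 0.166667 | $v_4/2$ |
| 6 | $(\pm2,0,1),(\pm1,2,0)$ | 8 | 0.049157 | $v_6/2$ |
| 8 | $(\pm2,1,0)$ | 4 | 0.013877 | $v_8/2$ |
| 10 | $(0,-2,1),(0,2,-1)$ | 8 | 0.003245 | $v_{10}$ |
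| 12 | $(\pm2,-1,0)$ | 8 | 0.000496 | $v_{12}$ |
| 14 | $(\pm2,0,-1),(\pm1,-2,0)$ | 16 | 0.000025 | $v_{14}$ |

Each site has four molecules at $n=5$ and four at $n=13$. Summation gives $Q_s(1)/N=6u-18.83144$ and $Q_s(\tau)/N=-4.63172$. Comparison with Eq. (5) yields

$$
\delta_0=K(1)/N<0.007,\qquad \delta_1=K(\tau)/N<0.0027 . \tag{7}
$$

With $g=v$, $g_0=\frac43$, $g_1=\frac\pi6$ and $f=[\sin(\pi h/2)/(\pi h/2)]^4$, Eq. (3) remains valid. We use this second form twice below.

### B. Reduction to a single cage

On cage $m$ write $s=\bar s_m+\tilde s_m\tau+s_m^\perp$, where $\bar s_m$ and $\tilde s_m$ are the cage averages of $s$ and $\tau s$. Then $q_m=6\bar s_m$. Put $L=\sum_m|s_m^\perp|^2$.

Two kinds of terms in $Q_s$ extend beyond one cage.

First, the 24 sites at $n=13$ from a molecule form twelve bonds, such as $(0,2,3)$–$(0,3,2)$. By symmetry, every bond occurs in this way for exactly one molecule. Using $2\bar s\,t\le2\bar s^2+t^2/2$, the $v'_{13}$ terms are at least

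$$
-144v'_{13}\sum_m\bar s_m^2-3v'_{13}\sum t_{ij}^2 .
$$

Second, the molecule-molecule terms equal a multiple of $\sum\bar s_m^2$ minus $36v''_{12}D_1+36v''_{16}D_2$. Here $D_1$ and $D_2$ are the sums of $(\bar s_m-\bar s_{m'})^2$ over first- and second-neighbor pairs of molecules. Such pairs share a hexagon and a square, respectively.

Let $A_m$ and $B_m$ be the sums of $(\text{face average}-\bar s_m)^2$ over the hexagons and over the squares of cage $m$. Then $D_1\le2\sum A_m$ and $D_2\le2\sum B_m$. Since $36v''_{12}<0.675$ and $36v''_{16}<0.125$,

$$
-36v''_{12}D_1-36v''_{16}D_2\ \ge\ \tfrac14D_1-\sum_m(1.85A_m+0.25B_m).
$$

All these estimates are equalities for $s=1$ and $s=\tau$.

Now subtract the right side of Eq. (6) and distribute the remaining terms among the cages. A bond is a square edge in two cages and an edge between hexagons in a third. With $b'=b+3v'_{13}=0.18480$, its shares must satisfy $2p+p'=v_2-b'$. We choose $p'=0.144$, so that $p=0.16143$. The diagonal share is

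$$
w_0=\tfrac14\left(-\lambda_1-\tfrac83-4b'\right)=0.30582 .
$$

Apart from a multiple of $\bar s_m^2$, the cage form is

$$
W=\sum_{i,j\in m}w_{ij}s_is_j-1.85A_m-0.25B_m .
$$

It has full cubic symmetry. The 22-dimensional space of $s^\perp$ decomposes as $T_{1g}+T_{2g}+2E_g+2T_{1u}+2T_{2u}$. Suitable basis functions, to be normalized, are the following.

- For $T_{1g}$ and $T_{2g}$, take $\operatorname{sgn}y\operatorname{sgn}z$ on the sites with vanishing first coordinate, made odd or even under $y\leftrightarrow z$.
- For $E_g$, take functions of the absolute values of the coordinates, even or odd under exchanging the entries 0 and 1.
- For $T_{1u}$, take $\operatorname{sgn}z$ restricted to $|z|=2$ and to $|z|=1$. For $T_{2u}$, also reverse the sign on the sites with $y\neq0$.

The form $A_m$ contributes $\frac19$ on $T_{2g}$ and $\frac19$ to every entry of the $T_{1u}$ block. The form $B_m$ contributes $\frac14$ to the first diagonal entry of the $E_g$ and $T_{1u}$ blocks. Both vanish elsewhere.

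From Table II, the pair part of $W$ is

$$
T_{2g},T_{1g}:\quad w_0-w_4\pm(p'-2w_{10}),
$$

$$
T_{1u},T_{2u}:\quad\begin{pmatrix}w_0+w_4\pm2p&p'\pm2(w_6-w_{14})\\ p'\pm2(w_6-w_{14})&w_0-w_4\pm2(w_8-w_{12})\end{pmatrix},
$$

$$
E_g:\quad (w_0+w_4-2w_6-2w_{14})\,I+\begin{pmatrix}\Delta&\Delta'\\ \Delta'&-\Delta\end{pmatrix},
$$

where $\Delta=2p-\frac{p'}2-w_{10}-w_8-w_{12}$ and $\Delta'=\sqrt3\,(\frac{p'}2+w_{10}-w_8-w_{12})$. Including $A_m$ and $B_m$, we obtain $0.0850$ for $T_{1g}$, $0.1544$ for $T_{2g}$, and

$$
E_g:\begin{pmatrix}0.5176&0.1175\\0.1175&0.0998\end{pmatrix},\quad
T_{1u}:\begin{pmatrix}0.4439&-0.0124\\-0.0124&0.0298\end{pmatrix},\quad
T_{2u}:\begin{pmatrix}0.0663&0.0949\\0.0949&0.2096\end{pmatrix}.
$$

The lowest eigenvalue is $0.0190$, in $T_{2u}$, so $W(s^\perp)\ge0.018|s^\perp|^2$.

The coefficients of $\bar s_m^2$ and $\tilde s_m^2$ are fixed by setting $s=1$ and $s=\tau$, for which Eq. (6) is an equality. Consequently

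$$
Q-\lambda_1\sum s_j^2-b\sum t_{ij}^2\ \ge\ K-6\sum_m(\delta_0\bar s_m^2+\delta_1\tilde s_m^2)+\tfrac14D_1+0.018L . \tag{8}
$$

### C. The smeared part

It remains to show that the right side of Eq. (8) is nonnegative. By translation invariance we may take $s_j=\xi_je^{i\mathbf k\cdot\mathbf r_j}$, where $|k_i|\le\pi$ and $\xi$ has the period of the cubic cell. Let $\|\xi\|^2$ be the mean of $|\xi_j|^2$. All forms below are divided by $N$.

Write

$$
\bar s_m=(X\pm X')e^{i\mathbf k\cdot\mathbf r_m},\qquad \tilde s_m=(Y\pm Y')e^{i\mathbf k\cdot\mathbf r_m},
$$

with opposite signs on corner and center molecules. With $C=\prod_i\cos(k_i/2)$,

$$
\begin{aligned}
D_1&=\tfrac43\big[(1-C)|X|^2+(1+C)|X'|^2\big],\\
L&=4\big[\|\xi\|^2-|X|^2-|X'|^2-|Y|^2-|Y'|^2\big].
\end{aligned}
$$

The negative term in Eq. (8) is $-\delta_0(|X|^2+|X'|^2)-\delta_1(|Y|^2+|Y'|^2)$.

A cage and each of its faces contain equally many sites of the two sublattices. It follows that $X,Y,X',Y'$ are scalar products of $\xi$ with four orthogonal vectors. Their squared norms are $\Lambda_+,\Lambda_+,\Lambda_-,\Lambda_-$, where

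$$
\Lambda_\pm=\tfrac14+\tfrac1{12}\sum_i\cos k_i\pm\tfrac12C .
$$

Hence $L\ge4(1-\Lambda_+)\|\xi\|^2$ and $|Y'|^2\le\Lambda_-\|\xi\|^2\le k^2\|\xi\|^2/16$.

Let $\hat k^2=\min(k^2,\frac12)$. From $C\le e^{-k^2/8}$ and $\sum_i(1-\cos k_i)\ge0.479\hat k^2$ we get $1-C\ge0.121\hat k^2$ and $1-\Lambda_+\ge0.1\hat k^2$. Therefore

$$
\tfrac14D_1+0.018L\ \ge\ \hat k^2\big(0.0072\|\xi\|^2+0.04|X|^2\big)+\tfrac13|X'|^2 . \tag{9}
$$

For $k^2\ge\frac12$ this exceeds the negative term by Eq. (7), and $K\ge0$ finishes the argument.

For $k^2<\frac12$ we use Dirichlet's principle. If $\rho$ is the smeared charge density, then for any Bloch function $\phi$,

$$
K\ge\frac1{12}\int_{\rm cell}\Big[2\,\mathrm{Re}\,\rho^*\phi-\frac{|\nabla\phi|^2}{4\pi}\Big].
$$

We choose $\phi=(X\Phi_0+Y\Phi_1)e^{i\mathbf k\cdot\mathbf r}$, where $\Phi_0$ and $\Phi_1$ are the zero-mean potentials of the smeared states $1$ and $\tau$.

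These potentials satisfy $\int|\nabla\Phi_\nu|^2=48\pi\delta_\nu$. They are respectively even and odd under the body-centering translation, so their Fourier supports are disjoint. That of $\Phi_0$ has $h^2\ge2$. Since $\Phi_1$ is odd under the diagonal mirrors, its wave vectors have three distinct $|h_i|$, and so $h^2\ge5$. The $L^2$ norms over a cell thus obey

$$
\|\Phi_0\|<0.116,\qquad\|\Phi_1\|<0.046 .
$$

The gradient term equals $|X|^2(\delta_0+k^2\|\Phi_0\|^2/48\pi)+|Y|^2(\delta_1+k^2\|\Phi_1\|^2/48\pi)$.

In the charge term, expand $e^{i\mathbf k\cdot\mathbf y}$ about the center of each cloud. The linear terms vanish, by the $\bar4m2$ symmetry at a site and by inversion at a molecule. The remainders are bounded by Cauchy–Schwarz.

A cloud has density $1/(8\pi c_1c_2y)$ between $y_\pm=|c_1\pm c_2|$, so

$$
\big\|\rho_{A,C}\,(\mathbf k\cdot\mathbf y)^2\big\|^2=\frac{k^4\,(y_+^5-y_-^5)}{400\pi c_1^2c_2^2}.
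$$

An ion cloud fits inside a unit cube, and a molecular cloud covers the periodic cell at most twice. The remainders are therefore at most $0.04k^2\|\Phi_\nu\|$ for an ion and $0.068k^2\|\Phi_\nu\|$ for a molecule. In the molecular terms, $\Phi_0$ couples only to $X$ and $\Phi_1$ only to $X'$.

Let $\varphi$ be the average of $\Phi_0$ over an ion cloud. Its average over a molecular cloud is then $\varphi-\delta_0$. The corresponding averages of $\Phi_1$ are $\tau_j\delta_1$ and zero. The zeroth-order charge term is thus

$$
2\delta_0|X|^2+2\delta_1|Y|^2+2\,\mathrm{Re}\big[\varphi X(\langle\xi\rangle-X)^*+\delta_1Y(\langle\tau\xi\rangle-Y)^*\big].
$$

Each site is the centroid of its four molecules, and their second moment in any direction is at most $\frac18$. Both differences in the bracket are therefore at most $k^2\|\xi\|/16$ in modulus.

Cauchy–Schwarz for the Coulomb energy gives $\varphi^2\le\delta_0\delta_J$. Here $\delta_J$ is twice the energy per site of the full lattice of ion clouds in a uniform background. The second form of Eq. (3) gives

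$$
\delta_J=2e_J(6)-\sum_nz_nv_n+\tfrac83+2\pi=0.0481,
$$

so $|\varphi|<0.02$.

Collecting the errors and using $|Y|\le\|\xi\|$, we find

$$
K-\delta_0|X|^2-\delta_1(|Y|^2+|Y'|^2)\ \ge\ -k^2\big[0.0043\|\xi\|^2+0.012\|\xi\||X|+0.016|X|^2+0.0063\|\xi\||X'|\big].
$$

Add Eq. (9) and subtract $\delta_0|X'|^2$. The right side of Eq. (8) is then at least

$$
k^2\big[0.0029\|\xi\|^2-0.012\|\xi\||X|+0.024|X|^2-0.0063\|\xi\||X'|+0.65|X'|^2\big]\ \ge\ 0.001\,k^2\|\xi\|^2 .
$$

This is positive for $\mathbf k\ne0$.

At $\mathbf k=0$ the errors, $X'$ and $Y'$ all vanish, and the term $0.018L$ remains. It is zero only if $s$ is constant on each sublattice. This proves Eq. (6) and its equality condition.

### D. A bound for uniformly charged A₄C₆₀

The same cage decomposition shows how close L is to optimal. Consider any uniformly charged state with $x=2$, which has eight ions in each cage. In the second form of Eq. (3), the real-space term is half the mean cage energy. That energy is the sum of $w_n$ over the pairs in a cage, where we now take $p=0.25$ and $p'=v_2-2p$.

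Eight ions on six squares give at least two pairs within squares. Their 16 incidences with eight hexagons give at least eight pairs within hexagons. There are three cases.

1. If there is a first-neighbor pair, the cage energy is at least $\min(p+w_4,\ p'+2w_4)>0.318$.
2. If there is no such pair and some square is empty, three squares are doubly occupied. The energy is at least $3w_4+8w_8>0.3055$.
3. Otherwise two squares are doubly occupied and four singly. Each ion points toward an adjacent square: $(0,1,2)$ points toward $y=2$. It forms a pair with an ion on that square, at $n=6$ or $n=10$, and these eight pairs are distinct. The value $n=10$ is possible at most once for each singly occupied square, and never for a doubly occupied one. The energy is at least $2w_4+4w_6+4w_8+4w_{10}>0.3055$.

In any configuration, the average of $S$ over the twelve $(110)$ vectors is $-\frac13$. The reciprocal term is therefore at least $0.00698$. Thus $e_J\ge-2.2209$.

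*No uniformly charged state with $x=2$ or $4$ lies more than $0.022$ per molecule below L.* This is about a fifth of the gain of L over the SU state.

## V. MEAN-FIELD APPROXIMATION

Because Eq. (6) holds for real variables, it also applies to mean occupations. Allow an independent $\sigma_j\in[0,1]$ at every site. The mean-field Gibbs potential is

$$
\mathcal G=\tfrac12Q(\sigma)+\sum_j\gamma(\sigma_j),
$$

$$
\gamma(\sigma)=\epsilon_0\sigma(1-\sigma)-\mu\sigma+k_BT\big[\sigma\ln\sigma+(1-\sigma)\ln(1-\sigma)\big].
$$

For $u\le2.6$, Eq. (6) gives $\mathcal G\ge\sum_{\langle ij\rangle}F(\sigma_i,\sigma_j)$, where

$$
F(\sigma,\sigma')=\frac b2(\sigma+\sigma')^2+\frac{\lambda_1}8(\sigma^2+\sigma'^2)+\frac{\gamma(\sigma)+\gamma(\sigma')}4 .
$$

Place a minimizing pair of $F$ on the two sublattices. Every bond is then minimized, and Eq. (6) is an equality. Conversely, any minimizer of $\mathcal G$ must give equality in Eq. (6).

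*For $R/a\ge0.385$, at every $T$ and $\mu$, all absolute minima of $\mathcal G$ are therefore two-sublattice states.* No larger cell or modulated phase can enter the SU diagram for $R=4.45$ Å.

For the smaller radii of SU this conclusion fails. At sufficiently low temperature, L and its image lie below the six-sublattice phases with $x=2$ and $4$. At $R/a=0.337$ the phases with $x=1$ and $5$ are displaced as well.

## VI. SUMMARY AND CONCLUSIONS

For $R/a\ge0.385$ we have determined all ground states of the BCC fulleride lattice gas, with no restriction on the period and no truncation of the interaction. In this range the two-sublattice mean-field solution is the absolute mean-field minimum. At half filling, A15 remains the exact ground state for all smaller radii.

At small radii the twelve-sublattice description fails. Its A₄C₆₀ state is never stable, intermediate phases appear earlier than predicted, and for $0.3347\le R/a\le0.3497$ they do so without any uniformly charged A₅C₆₀. The absence of A₅C₆₀ in experiments is therefore compatible with a stable intermediate phase in this model.

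The observed A₄C₆₀ compounds are tetragonal [3,13] and correspond to the SU filling pattern [1]. Our result shows that electrostatics on the rigid cubic lattice does not select that pattern. Its stability must come from the distortion or from terms outside the model.

We have not proved that L is an exact ground state. It is within 0.5% of the best $e_J$ among uniformly charged states of its composition, but other compositions or nonuniform charges may compete with it. The radius at which the three-phase diagram ends is located only between $R/a=0.3497$ and $0.385$. Our finite-temperature statements concern the mean-field approximation.
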